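\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{The balance constant of ordered sets of width three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balance constant of an ordered set is the largest $\delta$ such that some two elements appear in each order in at least a proportion $\delta$ of the linear extensions. The smallest value reported for width at least three has been $14/39=0.3589\ldots$, found by Saks in 1985. We settle the question of whether this is the minimum: infinitely many indecomposable ordered sets of width three have balance constant below $0.3554$. In the other direction, we turn Zaguia's good pairs into an inequality and deduce that every ordered set of width three has balance constant at least $4/13$, and at least $1/3$ if it has three minimal or three maximal elements.
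\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite. Let $P=(V,\leq)$ be one. We choose a linear extension $\prec$ of $P$ uniformly at random and write $\Pb$ for the resulting probability. The \emph{balance constant} of $P$ is
\[\delta(P):=\max_{x\neq y}\ \min\{\Pb(x\prec y),\Pb(y\prec x)\}.\]
The 1/3-2/3 Conjecture \cite{ki,li} asserts that $\delta(P)\geq 1/3$ unless $P$ is a chain. Kahn and Saks \cite{ks} obtained the bound $3/11$. Brightwell, Felsner and Trotter \cite{bft} raised it to $(5-\sqrt5)/10=0.2763\ldots$, and Aires, Chan, Pak and Panova \cite{acpp} recently added a small positive constant. The conjecture holds for width two \cite{li}, height two \cite{tgf}, semiorders \cite{gb1}, 6-thin ordered sets \cite{pm}, ordered sets with at most fourteen elements \cite{gu}, and ordered sets whose cover graph is a forest \cite{za}. A survey is given in \cite{gb}.

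Let $\delta_w$ be the infimum of $\delta(P)$ over the ordered sets of width $w$. Then $\delta_2=1/3$, and Aires \cite{ai} proved that $\delta_w$ tends to $1/2$. Width two has been studied closely, and it contains families whose balance constants are near $0.349$ \cite{ch,pm2,sah}. For width three, Saks \cite{sa} found a seven-element example with $\delta(P)=14/39$. This has remained the smallest value reported for any width greater than two (see \cite{tgf,gb,ep,os}), leaving open whether $\delta_3=14/39$. We know of no lower bound for $\delta_3$ better than the general one. We answer the question and improve the lower bound.\\

We write $x\nsim y$ when $x$ and $y$ are incomparable. The sets of elements strictly below and strictly above $x$ are $D(x)$ and $U(x)$. An ordered set is \emph{indecomposable} if it is not an ordinal sum of two nonempty ordered sets.

Suppose that $\delta(P)<1/3$, and write $x\ll y$ if $\Pb(x\prec y)>2/3$. If $x\ll y\ll z$, then $\Pb(z\prec x)\leq\Pb(y\prec x)+\Pb(z\prec y)<2/3$. Hence $\ll$ is a linear extension of $P$, as is well known (see \cite{gb1,ep}).

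\begin{definition}\label{good}
Suppose that $\delta(P)<1/3$. A triple $(t,z,z^*)$ is \emph{good} if
\begin{enumerate}[(i)]
\item $t\ll z\ll z^*$; and
\item $t\nsim z$ and $D(z)\subseteq D(t)$.
\end{enumerate}
For such a triple, $A$ is the event that some element of $U(t)$ precedes $z$. The event $B$ is that $z\prec t$ and, moreover, $z$ precedes some element of $D(t)$ or some element of $U(z)\cup\{z^*\}$ precedes $t$.
\end{definition}

\begin{thm}\label{ladder}
Suppose that $\delta(P)<\tau\leq1/3$ and set $\varepsilon:=1-3\tau$. Every good triple satisfies
\[\Pb(A\cap\{z\prec z^*\})>\varepsilon+\Pb(B).\]
\end{thm}
The proof of Theorem \ref{ladder} is in Section 2.

This is a quantitative form of Zaguia's theorem on good pairs \cite{za}, and it rests on the same exchange of two elements. That exchange goes back to Linial \cite{li}; related versions appear in Brightwell \cite{gb1} and Eppstein \cite{ep}. Zaguia assumes that $D(a)\subseteq D(b)$, that $U(b)\setminus U(a)$ is a chain and that $\Pb(a\prec b)\leq 1/2$. If there were no balanced pair, we could take $z=a$ and take for $t,z^*$ the two consecutive elements of the chain $\{b\}\cup(U(b)\setminus U(a))$ with $t\ll a\ll z^*$, adjoining a largest element if necessary. The left side in Theorem \ref{ladder} would then vanish.

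In width three the left side need not vanish. However, it involves only two chains, and Fishburn's inequality \cite{fi} bounds it by geometric series. This gives the next two results.

\begin{thm}\label{three}
Let $P$ be an ordered set of width three with three minimal elements or three maximal elements. Then $\delta(P)\geq1/3$.
\end{thm}
The proof of Theorem \ref{three} is in Section 3.

\begin{thm}\label{lower}
Every ordered set of width three satisfies $\delta(P)\geq 4/13$.
\end{thm}
The proof of Theorem \ref{lower} is in Section 4.

The last case of that proof isolates a configuration of six elements at the bottom of $P$. Gluing this configuration to its dual gives our answer to the question on $14/39$.

\begin{thm}\label{example}
There is an ordered set of width three with eleven elements and balance constant $134/375<14/39$. For every $k\geq5$ there is an indecomposable ordered set of width three with $11+2k$ elements and balance constant less than $0.3554$. For $k=6$ the constant is less than $0.3552$.
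\end{thm}
The proof of Theorem \ref{example} is in Section 5.

\begin{cor}
$0.3076<\delta_3<0.3552$.
\end{cor}

The eleven-element example lies within the range of the exhaustive computation in \cite{gu}, although we have not seen it singled out. The other examples lie beyond that range and have smaller constants. We do not prove the 1/3-2/3 Conjecture for all ordered sets of width three.

\section{Proof of Theorem \ref{ladder}}

\begin{proof}
Let $F:=\{t\prec z\prec z^*\}\setminus A$. Consider a linear extension in $F$ and an element lying between $t$ and $z$ in it. That element is not above $t$, since $A$ fails. It is not below $z$, since $D(z)\subseteq D(t)$. So exchanging $t$ and $z$ gives another linear extension, and the new one lies in $\{z\prec t\}\setminus B$. Hence $\Pb(F)\leq\Pb(z\prec t)-\Pb(B)$. As $A$ implies $t\prec z$,
\[\Pb(A\cap\{z\prec z^*\})=\Pb(t\prec z\prec z^*)-\Pb(F)\geq1-2\Pb(z\prec t)-\Pb(z^*\prec z)+\Pb(B).\]
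Both $\Pb(z\prec t)$ and $\Pb(z^*\prec z)$ are less than $\tau$.
\end{proof}

We now prepare to apply the theorem. For $J\subseteq V$ let $e(J)$ be the number of linear extensions of $J$. For a down-set $J$ put
\[[J]:=e(V\setminus J)/e(V).\]
This is the probability that $\prec$ begins with a prescribed linear extension of $J$. We write $J+m$ for $J\cup\{m\}$ and $J-m$ for $J\setminus\{m\}$.

An element $m$ is \emph{available} at $J$ if it is minimal in $V\setminus J$. In that case we put
\[h_m(J):=[J+m]/[J],\qquad \mu_m(J):=e(J)\,[J+m].\]
The numbers $h_m(J)$ sum to $1$ over the available elements, so $[J]$ does not increase as $J$ grows. The number $\mu_m(J)$ is the probability that the elements preceding $m$ are exactly those of $J$.

\begin{lem}\label{hazard}
Let $J$ be a down-set and let $m$ be available at $J$.
\begin{enumerate}[(i)]
\item If $J'\supseteq J$ is a down-set and $m\notin J'$, then $h_m(J)\leq h_m(J')$.
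\item If $m'>m$ is available at $J+m$, then $h_{m'}(J+m)\leq h_m(J)$.
\end{enumerate}
\end{lem}
\begin{proof}
Fishburn's inequality \cite{fi} states that up-sets $X,Y$ satisfy
\[\frac{e(X\cup Y)\,e(X\cap Y)}{e(X)\,e(Y)}\geq\frac{|X\cup Y|!\,|X\cap Y|!}{|X|!\,|Y|!}\geq1.\]
Taking $X=V\setminus(J+m)$ and $Y=V\setminus J'$ gives (i). For (ii), the other elements available at $J$ remain available at $J+m$. By (i), their values of $h$ there have sum at least $1-h_m(J)$.
\end{proof}

Until the end of Section 4, $P$ has width three and $\delta(P)<\tau\leq1/3$. We may assume that $P$ has a largest element, since adjoining one changes neither the probabilities nor the minimal elements. An event $b\prec a$ with $a\ll b$ is called \emph{light}; its probability is less than $\tau$.

For $z\in V$ let $K(z):=\{a:a\ll z\}$, which is a down-set. A \emph{top} for $z$ is a maximal element $t$ of $K(z)$ with $t\nsim z$ and $D(z)\subseteq D(t)$. By Dilworth's theorem, the elements incomparable to $z$ can be partitioned into two chains $C$ and $C'$.

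\begin{lem}\label{frame}
Let $t\in C$ be a top for $z$ and let $K=K(z)$. Exactly three elements are available at $K$: the element $z$, the least element $\alpha$ of $C\setminus K$, and the least element $\beta$ of $C'\setminus K$. Put $p:=h_\alpha(K+z)$ and $q:=h_\beta(K+z)$, so that $p+q\leq1$.
\begin{enumerate}[(i)]
\item The chain $C'$ has a least element $d$ above $t$, the set $D(d)$ contains $K$, and the triple $(t,z,\alpha)$ satisfies
\[\frac{q}{1-q}\,\mu_z(D(d))\geq\Pb(A\cap\{z\prec\alpha\})>\varepsilon+\Pb(B).\]
\item The triple $(t,z,\beta)$ satisfies $\Pb(\alpha\prec z\prec\beta)>\varepsilon+\Pb(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every element of $U(t)$ lies outside $K$. So on $A$, some element available at $K$ precedes $z$. Suppose that at most one element other than $z$ is available. Take it as $z^*$, or take the largest element of $P$ if there is none. Then $A\cap\{z\prec z^*\}$ is empty, contrary to Theorem \ref{ladder}. Thus exactly two other elements are available, and they lie in different chains. This proves the first assertion.

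(i) On $A\cap\{z\prec\alpha\}$, which is nonempty, an element of $C'$ above $t$ precedes $z$. Hence $d$ exists and is not above $\alpha$, and $D(d)$ consists of $K$ and the elements of $C'$ below $d$. On this event the predecessors of $z$ form a set $J$ obtained from $D(d)$ by adding $j\geq1$ consecutive elements of $C'$, starting with $d$. We have $e(J)=e(D(d))$. By Lemma \ref{hazard}(ii), $[J+z]\leq q^j[D(d)+z]$. Now sum over $j$ and apply Theorem \ref{ladder}.

(ii) Here $A\cap\{z\prec\beta\}=\{\alpha\prec z\prec\beta\}$.
\end{proof}

Call a top $t$ \emph{high} if there is $t^-<t$ with $t^-\nsim z$ and $D(z)\subseteq D(t^-)$.

\begin{cor}\label{high}
If $t$ is a high top for $z$, then $q>1/2$. Consequently $z$ does not have two high tops, and a high top is not the largest element of $K(z)$.
\end{cor}
\begin{proof}
Let $J\supseteq K$ be a down-set at which $z$ is available. On the linear extensions in which the predecessors of $z$ are $J$, moving $z$ to the place just before $t^-$ is an injection into $B$. So $\Pb(B)\geq\mu_z(J)$, and Lemma \ref{frame}(i) gives $q>1/2$. A second high top would lie in $C'$ and would give $p>1/2$.

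If $t$ is the largest element of $K$, then on $\alpha\prec z\prec\beta$ the elements of $K$ come first and are followed by consecutive elements of $C$. By Lemma \ref{hazard}(ii) this event has probability at most $\mu_z(K)\,p/(1-p)$. Lemma \ref{frame}(ii) again gives $p>1/2$. In both cases $p+q\leq1$ is violated.
\end{proof}

\section{Proof of Theorem \ref{three}}

Let $I$ be the longest initial segment of $\ll$ that is a chain of $P$. Let $x$ be its largest element, let $O:=I-x$, and let $y$ be the element that follows $x$ in $\ll$. Then $x$ is a top for $y$ and is the largest element of $K(y)=I$. By Corollary \ref{high} it is not high, so $D(y)=O=D(x)$. By Lemma \ref{frame}, the elements available at $I$ are $y$, an element $u>x$, and a third element $z$.

\begin{lem}\label{bottom}
We have $z>x$. Hence every element outside $O$ is above all of $O$, and $x,y$ are the only minimal elements of $V\setminus O$.
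\end{lem}

The lemma shows that $P$ has at most two minimal elements. Theorem \ref{three} follows from it and its dual.

\begin{proof}
Suppose that $z\nsim x$, so that $D(z)\subseteq O$. Let $K:=K(z)\supseteq I+y$. Every element of $K\setminus(I+y)$ is above $x$ or $y$. So the maximal elements of $K$ are tops for $z$, and those other than $x$ and $y$ are high.

\medskip\noindent\textbf{Case 1:} $K\neq I+y$.\\
By Corollary \ref{high}, $K$ has exactly two maximal elements: a high top $t$, and $t'\in\{x,y\}$. The elements of $K\setminus(O+t')$ are incomparable to both $t'$ and $z$. They therefore form a chain $c_1<\dots<c_\ell=t$, with $\ell\geq2$ and $\{c_1,t'\}=\{x,y\}$. We use the notation of Lemma \ref{frame} for $t$. Since $q>1/2$, we have $\theta:=p/(1-p)<1$. Put
\[\nu:=[K+z],\qquad T:=[K-t'+z]\geq\nu,\qquad\Lambda:=(\ell+1)\nu+T.\]

On $\alpha\prec z\prec\beta$, the predecessors of $z$ are obtained from $K$ or from $K-t'$ by adding $i\geq1$ consecutive elements of $C$. These sets have at most $\ell+1+i$ linear extensions and one linear extension, respectively. By Lemma \ref{hazard},
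\begin{equation}\label{tail}
\Pb(\alpha\prec z\prec\beta)\leq\sum_{i\geq1}p^i\bigl((\ell+1+i)\nu+T\bigr)=\theta\Lambda+\theta(1+\theta)\nu<\Lambda+2\nu.
\end{equation}

Next, $[O+z]\geq\ell\nu+T$, as one sees by distinguishing whether $t'$ is added before $t$ or not. Hence
\[\Pb(B)\geq\Pb(z\prec c_1)\geq[O+z]+[O+t'+z]\geq\Lambda.\]
We show that $\ell=2$ and $\beta>t$.
\begin{itemize}
\item If $\ell\geq3$, then $B$ also contains the linear extensions that begin with $O,c_1,z$. Their probability is at least $(\ell-1)\nu+T>2\nu$.
\item If $\ell=2$ and $\beta\nsim t$, then the event $B$ for $(t,z,\beta)$ also contains the linear extensions that begin with $O$, then $c_1,t'$ in either order, then $z,\beta$ in either order. Their probability is at least $4[K+\beta+z]=4q\nu>2\nu$.
\end{itemize}
In either situation (\ref{tail}) contradicts Lemma \ref{frame}(ii).

So $d=\beta$ and $D(d)=K$, and Lemma \ref{frame}(i) gives $3\nu q/(1-q)>\Lambda$. As $\theta\leq(1-q)/q$, it follows that $\theta\Lambda<3\nu$. In particular $\theta<3/4$.

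If $\alpha>t'$, the left side of (\ref{tail}) is at most $3\theta\nu<\Lambda$, which is impossible. So $\alpha\nsim t'$, and $T\geq\nu+[K-t'+\alpha+z]\geq(1+p)\nu$. Now (\ref{tail}) and Lemma \ref{frame}(ii) give $3\nu+T<3\nu+\theta(1+\theta)\nu$. Thus
\[1+p<\theta(1+\theta)<21/16.\]
But $p<5/16$ implies $\theta<5/11$ and $\theta(1+\theta)<1$, a contradiction.

\medskip\noindent\textbf{Case 2:} $K=I+y$.\\
Here $y$ is a top for $z$. So the elements available at $K$ are $z$, $u$ and some $w>y$. Write $m:=[K]$, and write $h_z,h_u,h_w$ for their values at $K$.

On $x\prec y\prec z$, the predecessors of $y$ are $I$ together with $i\geq0$ consecutive elements of a chain starting at $u$. (The elements incomparable to both $y$ and $z$ form a chain.) The term with index $i$ has probability at most $mh_u^i$. Since $\Pb(x\prec y\prec z)>1/3$,
\begin{equation}\label{m}
m>(1-h_u)/3.
\end{equation}
For the good triple $(x,y,z)$, the event $A\cap\{y\prec z\}$ corresponds to $i\geq1$, and $\Pb(B)\geq2[O+y+z]\geq2mh_z$. Theorem \ref{ladder} gives
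\begin{equation}\label{g}
h_u/(1-h_u)>2h_z.
\end{equation}

The probabilities of the light events $y\prec x$, $z\prec y$ and $u\prec z$ have sum less than $1$. So it is more likely that none of them occurs than that at least two do. Let $\pi$ be the probability of $z\prec u$, given that $K$ is an initial segment. None of the three events occurs with probability $m\pi$. Two of them occur if $\prec$ begins with $O,z,y,x$, and also if it begins with $O,y,x$ and $u\prec z$. Hence $\pi>h_z+1-\pi$. By Lemma \ref{hazard}(i), $1-\pi\geq h_u(1+h_w)$. Therefore $2h_u(1+h_w)<1-h_z=h_u+h_w$, that is,
\[h_u<\frac{h_w}{1+2h_w}\leq\frac13.\]

If $h_w\leq1/2$, then $h_u<1/4$, and (\ref{g}) gives $h_z<1/6$. This contradicts $h_z+h_u+h_w=1$. So $h_w>1/2$. Since $e(K)=2$ and $e(K+u)=3$, Lemma \ref{hazard}(i) and (\ref{m}) give
\[\Pb(w\prec z)\geq mh_w(2+3h_u)>\frac{(1-h_u)(2+3h_u)}{6}\geq\frac13.\]
But $w\prec z$ is light.
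\end{proof}

\section{Proof of Theorem \ref{lower}}

Suppose that $\delta(P)<\tau:=4/13$, so that $\varepsilon=1/13$. By Lemma \ref{bottom} we may delete $O$. Then $x$ and $y$ are the minimal elements of $P$ and the first two elements of $\ll$. The elements available at $\{x\}$ are $y$ and two upper covers of $x$, which we now name $u\ll v$. We write $[xy]$ for $[\{x,y\}]$, and so on.

\medskip\noindent\textbf{Claim:} The order $\ll$ begins with $x,y,u,v$.\\
\emph{Proof of the Claim:} Let $\eta,\xi,\gamma$ be the values of $h_y,h_u,h_v$ at $\{x\}$. Since $[y]=\Pb(y\prec x)<4/13$, we have $[x]>9/13$ and $\eta\leq[y]/[x]<4/9$. By Lemma \ref{hazard}(i),
\[\Pb(u\prec y)\geq[xu]+[xuv]\geq[x]\,\xi(1+\gamma),\qquad \Pb(v\prec u)\geq[xv]+2[xyv]\geq[x]\,\gamma(1+2\eta).\]
Both events are light, so $\xi(1+\gamma)<4/9$ and $\gamma(1+2\eta)<4/9$. As $\eta+\xi+\gamma=1$,
\[\frac49>\eta>\psi(\gamma):=1-\gamma-\frac{4}{9(1+\gamma)}.\]
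This gives $9\gamma^2+4\gamma>1$, so $\gamma>0.178$. The function $\gamma(1+2\psi(\gamma))$ increases on $[0,4/9]$ and exceeds $4/9$ at $1/4$, so $\gamma<1/4$. Hence $\eta>\psi(1/4)>0.394$ and $\xi>3/4-4/9>0.305$.

The probability that $v$ precedes every element outside $\{x,y,u,v\}$ is
\[[xv]+[xuv]+2[xyv]+3[xyuv]\geq[x]\,\gamma\,(2-\gamma+\eta+3\xi\eta)>\frac9{13}\cdot0.178\cdot2.504>\frac4{13}.\]
So no such element comes before $v$ in $\ll$. The Claim follows.

\medskip
Thus $K:=K(v)=\{x,y,u\}$, and $u$ is a top for $v$. We apply Lemma \ref{frame} and write $s$ for $\alpha$ and $w$ for $\beta$. Then $s>u$ and $w>y$. Put $c:=[xyuv]$ and $X:=\Pb(s\prec v\prec w)$.

Let $s=s_1<s_2<\cdots$ be the elements of $C\setminus K$. Put $\nu_i:=[K+v+s_1+\dots+s_i]$ if $K+s_1+\dots+s_i$ is a down-set, and $\nu_i:=0$ otherwise. By Lemma \ref{hazard}(ii), $\nu_1=pc$ and $\nu_{i+1}\leq p\nu_i$. Hence
\[\theta:=\frac1c\sum_{i\geq1}\nu_i\leq\frac{p}{1-p}.\]

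\medskip\noindent\textbf{Case 1:} $w>u$.\\
Put $S:=[xus]$ if $s\nsim y$, and $S:=0$ otherwise. Listing the available elements gives
\[[y]=[xy]=[xyu]+[xyv],\qquad[xu]=[xyu]+[xuv]+S,\qquad1=2[y]+[xu]+[xv].\]
Together with $[xu]+[xuv]<\tau$, these yield
\[[xv]>1-2[y]-\tau+[xuv],\qquad[xyv]>[y]-\tau+2[xuv]+S.\]
Therefore
\[\tau>\Pb(v\prec u)\geq[xv]+2[xyv]>\varepsilon+5[xuv]+2S.\]
As $[xuv]\geq c$, we obtain $c<(\tau-\varepsilon)/5<\varepsilon$.

Let $\rho$ be the probability that some element of $U(v)$ precedes $u$. If this does not happen and $v\prec u$, then the predecessors of $u$ are $\{x,v\}$ or $\{x,y,v\}$. So
\[\rho=\Pb(v\prec u)-[xuv]-3c>\varepsilon+c+2S.\]
In both parts of Lemma \ref{frame} we have $\varepsilon+\Pb(B)\geq\varepsilon+\rho>3c+2S$.

In part (i), $d=w$ and $\mu_v(D(d))=3c$, so $q>1/2$. In part (ii), distinguishing whether $y\prec s$ or not gives $X\leq3\theta c+S$. So $\theta>1$ and $p>1/2$. This contradicts $p+q\leq1$.

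\medskip\noindent\textbf{Case 2:} $w\nsim u$.\\
Let $Y$ be the probability that $u$ and $w$ precede $v$ and that $v\prec s$. Let $W$ be the probability that this happens and that no element of $U(u)$ precedes $v$. Put
\[\omega:=W/\varepsilon,\qquad\zeta:=[xyuvw]/\varepsilon=qc/\varepsilon.\]
Since $e(K+w)\geq5$, we have $\omega\geq5\zeta$.

In Lemma \ref{frame}(i) we have $w<d$. So $\mu_v(D(d))\leq W$, and the middle term there equals $Y-W$. Also, exchanging $u$ and $v$ maps the event counted by $W$ injectively into the event that $v$ and $w$ both precede $u$. The latter is contained in the event $B$ for $(u,v,w)$. The two parts of Lemma \ref{frame} therefore give
\begin{equation}\label{XY}
q>\frac1{1+\omega},\qquad Y>(1+\omega)\varepsilon,\qquad X>(1+\omega)\varepsilon.
\end{equation}

Write $X=X_0+X_1$, where $X_0$ is the part with $y\prec v$ and $X_1$ is the part with $v\prec y$. A down-set $K+s_1+\dots+s_i$ has between $3$ and $3+i$ linear extensions. Moreover $\sum i\nu_i\leq\theta c/(1-p)\leq\theta c/q$. Thus
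\[3\theta c\leq X_0\leq(3+1/q)\,\theta c.\]
At a down-set $\{x,u,v,s_1,\dots,s_i\}$, the value of $h_y$ is at least the value of $h_w$ once $y$ has been added. That value is at least $q$. (These are the two parts of Lemma \ref{hazard}.) So $X_1\leq\theta c/q$. It follows that $X\leq(3+2/q)\theta c$ and $X_0\geq3qX/(1+3q)$. Using (\ref{XY}),
\begin{equation}\label{theta}
\theta\geq\frac{q^2X}{(3q+2)\zeta\varepsilon}>\frac1{\zeta(5+2\omega)},\qquad qX_0>\frac{3\varepsilon}{4+\omega}.
\end{equation}

Finally we bound $\Pb(w\prec v)$ from below by four disjoint contributions.
\begin{itemize}
\item The event $w\prec v\prec u$ has probability at least $2[xyvw]\geq2\zeta\varepsilon$.
\item The event that defines $Y$ contributes $Y$.
\item Take a set of predecessors of $v$ counted by $Y$, and let it be followed by $s_1,\dots,s_i,v$ for some $i\geq1$. By Lemma \ref{hazard}(i), this contributes at least $\theta Y$ in all.
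\item Take a set of predecessors of $v$ counted by $X_0$, and let it be followed by $w,v$. By Lemma \ref{hazard}(i), this contributes at least $qX_0$ in all.
\end{itemize}
By (\ref{XY}) and (\ref{theta}),
\[\frac{\Pb(w\prec v)}{\varepsilon}>2\zeta+1+\omega+\frac{1+\omega}{\zeta(5+2\omega)}+\frac3{4+\omega}.\]
If $\omega\geq2$, the right side is at least $3+2\zeta+1/(3\zeta)>4$. If $\omega\leq2$, then $(1+\omega)/(5+2\omega)\geq1/5+\omega/15$. Since $\omega\geq5\zeta$, the right side is then at least
\[1+7\zeta+\frac1{5\zeta}+\frac13+\frac12\geq\frac{11}6+2\sqrt{7/5}>4.\]
So $\Pb(w\prec v)>4\varepsilon=\tau$, although $w\prec v$ is light. Theorem \ref{lower} is proved. \hfill$\square$

\section{Proof of Theorem \ref{example}}

Let $Q$ be the ordered set on $x,y,u,v,s,w,s^*,v^*,u^*,y^*,x^*$ generated by
\[x<u,\quad x<v,\quad x<w,\quad y<w,\quad u<s,\quad y<s,\quad v<s^*,\quad s<s^*\]
and by the duals of these relations. Here the dual of $a<b$ is $b^*<a^*$, with $w^*=w$ and $a^{**}=a$. The six elements without a star are arranged as in Case 2 of Section 4.

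The set $\{y,u,v\}$ is an antichain, and $Q$ is the union of the chains
\[x<u<s<v^*<x^*,\qquad v<s^*<u^*,\qquad y<w<y^*.\]
So $Q$ has width three. Up to duality, its incomparable pairs are
\[xy,\quad yu,\quad yv,\quad uv,\quad vs,\quad wu,\quad wv,\quad ws,\quad vv^*.\]

Fix a real number $f$. Give each linear extension of $Q$ a factor $f$ if it begins with $x$ and a factor $f$ if it ends with $x^*$. Its \emph{weight} is the product of these factors, the empty product being $1$.

\begin{lem}\label{weights}
Let $1\leq f\leq5/3$, and choose a linear extension of $Q$ with probability proportional to its weight. The resulting balance constant is
\[\Delta(f):=\frac7{20}+\frac{3+8f}{20(7+32f+36f^2)}.\]
\end{lem}
\begin{proof}
Call the order induced on $\{x,y,u,v,s\}$ the \emph{lower word}, and define the \emph{upper word} dually. The lower words are listed below. Each is followed by the number $j$ of places before $s$ at which $w$ can be inserted.
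\begin{center}
\begin{tabular}{ll}
Type 1: & $yxuvs\ (3)$, $yxvus\ (3)$, $xyuvs\ (3)$, $xyvus\ (3)$,\\
 & $xuyvs\ (2)$, $xvyus\ (2)$, $xuvys\ (1)$, $xvuys\ (1)$;\\
Type 2: & $yxusv\ (2)$, $xyusv\ (2)$, $xuysv\ (1)$.
\end{tabular}
\end{center}
Give a lower word weight $f$ if it begins with $x$ and weight $1$ otherwise, and treat upper words dually. The total weight of the words is $N=3+8f$, and the weighted sum of $j$ is $R=8+15f$. For type 2 alone these sums are $N_2=1+2f$ and $R_2=2+3f$.

A linear extension of $Q-w$ is a lower word followed by an upper word, except that $v$ and $v^*$ may be exchanged when both words have type 2. The number of places for $w$ between $s$ and $s^*$ is one more than the number of words of type 2 among the two. So, apart from its own weight, a lower word contributes
\begin{align*}
jN+N+N_2+R&=j(3+8f)+12+25f&&\text{in type 1},\\
j(N+N_2)+2N+4N_2+R+R_2&=j(4+10f)+20+42f&&\text{in type 2}.
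\end{align*}
The terms containing $j$ are those with $w\prec s$. Summing gives the following weights.
\begin{center}
\begin{tabular}{c|c|c}
event & weight & at $f=1$\\ \hline
all & $70+320f+360f^2$ & $750$\\
$w\prec s$ & $26+116f+126f^2$ & $268$\\
$s\prec v$ & $28+114f+114f^2$ & $256$\\
$v\prec u$ & $21+103f+123f^2$ & $247$\\
$u\prec y$ & $72f+159f^2$ & $231$\\
$y\prec x$ & $70+160f$ & $230$\\
$w\prec v$ & $22+90f+86f^2$ & $198$\\
$v\prec y$ & $48f+107f^2$ & $155$
\end{tabular}
\end{center}
For $w\prec v$, the words of type 1 contribute $(3+4f)N$, and those of type 2 contribute $(R_2+N_2)N+(R_2+2N_2)N_2$.

The two remaining pairs are covered because $w\prec u$ implies $w\prec s$ and $v^*\prec v$ implies $s\prec v$. For $1\leq f\leq5/3$ the heaviest of the seven events is $w\prec s$. Its probability is $\Delta(f)<1/2$.
\end{proof}

Taking $f=1$ gives $\delta(Q)=268/750=134/375<14/39$, which is the first assertion of Theorem \ref{example}. To lower the constant we realize larger values of $f$ by attaching ordered sets of width two at both ends. These are ladders with broken rungs, of the kind studied by Peczarski \cite{pm2}.

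For $k\geq4$ let $L_k$ be the ordered set on $l_1,\dots,l_k$ given by those of the following relations that involve only these elements:
\[l_1<l_2<l_5,\qquad l_1<l_4,\qquad l_3<l_4,\qquad l_i<l_j\quad(j\geq6,\ i\leq j-2).\]
Put $e_k:=e(L_k)$. Then $e_4=5$, $e_5=9$, and $e_{k+1}=e_k+e_{k-1}$ for $k\geq5$.

For $k\geq5$, form $P_k$ by placing $L_k$ below $Q$, except that $l_k\nsim x$, and placing the dual of $L_k$ above $Q$ in the dual manner. Then $P_k$ is self-dual, has $11+2k$ elements and has width three. Its incomparability graph is connected, so it is indecomposable.

A linear extension of $Q$ can be completed at the bottom in $e_k+e_{k-1}$ ways if it begins with $x$, and in $e_k$ ways otherwise. So the pairs inside $Q$ are governed by Lemma \ref{weights} with
\[f=e_{k+1}/e_k\in[14/9,\,23/14].\]
On this interval $\Delta$ is decreasing and $0.3551<\Delta(f)<0.3554$. For $k=6$ we have $f=23/14$ and $\Delta(f)<0.3552$. It remains to check that no other pair is better balanced.

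Write $l_{k+1}:=x$ and $L_{k+1}:=L_k+x$, and put $r_j:=[L_{j+1}]/[L_j]$ for $5\leq j\leq k$. Summing the contributions in the proof of Lemma \ref{weights}, with weight $1$ on every lower word, gives
\[r_k=\frac{160+360f}{230+520f}\in(0.69,\,0.7).\]
For $6\leq j\leq k$ we have $[L_{j-1}]=[L_j]+[L_{j+1}]$, that is, $r_{j-1}=1/(1+r_j)$. So every $r_j$ lies in $[10/17,\,7/10]$. Since $e_{j-1}/e_j\leq9/14$,
\[\Pb(l_{j+1}\prec l_j)=\frac{e_{j-1}r_j}{e_j+e_{j-1}r_j}<\frac13\qquad(5\leq j\leq k).\]

Finally, put $r:=r_5$. A linear extension of $L_5$ occurs with probability $(1+r)/(9+5r)$ if it ends with $l_5$, and with probability $1/(9+5r)$ otherwise. Listing the nine linear extensions shows that the events $l_3\prec l_1$, $l_2\prec l_3$, $l_4\prec l_2$ and $l_5\prec l_4$ have probabilities
\[\frac{3+2r}{9+5r},\qquad\frac{3+r}{9+5r},\qquad\frac{2+2r}{9+5r},\qquad\frac4{9+5r}.\]
All four are at most $0.352$, and $l_5\prec l_3$ implies $l_5\prec l_4$. Up to duality this accounts for every incomparable pair of $P_k$. Hence $\delta(P_k)=\Delta(e_{k+1}/e_k)$, and Theorem \ref{example} is proved. \hfill$\square$

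\end{document}
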